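\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\title{A PTAS for Minimum-Weight Convex Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex partition of a planar point set divides its convex hull into empty convex polygons, using straight edges between the given points. In the minimum-weight convex partition problem we seek such a partition of least total length. The problem underlies the classical algorithms for minimum-weight triangulation. Constant-factor approximations go back to Plaisted and Hong [1987] and Levcopoulos and Krznaric [1998], but to our knowledge no approximation scheme was known, even in quasi-polynomial time.

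We give a deterministic polynomial-time approximation scheme for points in general position. The scheme splits the edge lengths into shifted bands and cuts each band by a shifted grid. Its analysis shows that a near-optimal solution can be described in each resulting part by a constant number of input points. The result extends to polygons with holes whose edges have bounded density.
\end{abstract}

\section{Introduction}
Many geometric computations begin by breaking a region into convex pieces, and a common measure of such a decomposition is the total length of its cuts. In the \textsc{minimum-weight convex partition} problem we are given a set $P$ of $n$ points in the plane. A \emph{convex partition} is a set of non-crossing segments between points of $P$ that divides $\conv(P)$ into convex faces with no point of $P$ inside. Its weight is the total length of its segments.

Plaisted and Hong~\cite{PH} built a convex partition by choosing the cheapest edges around each point and then removing the crossings, at the loss of a constant factor. Levcopoulos and Krznaric~\cite{LK} obtained a constant-factor approximation in $O(n\log n)$ time. Spillner~\cite{Sp} solved the problem exactly in time exponential in the number of interior points. Dumitrescu and T\'oth~\cite{DT} studied the variant with Steiner points. We know of no earlier approximation scheme, polynomial or quasi-polynomial. Nor do we know of an NP-hardness proof for point sets.

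The usual geometric method~\cite{Ar} reroutes edges through portals, which is not allowed here. Even a very small move of one end of an edge can create a reflex angle at its other end. Mending that angle may take a second edge of the same length.

\medskip\noindent{\bf Minimum-weight triangulation}\\
If all faces must be triangles, the problem is NP-hard~\cite{MR}. The algorithms of~\cite{PH,LK} and the integrality gap bound of Yousefi and Young~\cite{YY} all go through a light convex partition. Better constants were obtained in~\cite{RW,AMM}, and Remy and Steger~\cite{RS} gave a quasi-polynomial approximation scheme. These results do not carry over to convex partitions: for a regular $n$-gon the two optima differ by a factor $\Theta(\log n)$.

\medskip\noindent{\bf Polygon decomposition}\\
Cutting a polygon into convex pieces by diagonals of least total length takes polynomial time for simple polygons and is NP-hard when holes are allowed; see Keil's survey~\cite{Ke}. For minimizing the \emph{number} of pieces there is a quasi-polynomial approximation scheme~\cite{BBV}.

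\subsection{Our result and technique}
Throughout, the input points have rational coordinates and no three are collinear. Running times omit a factor polynomial in the input length.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a deterministic $(1+\eps)$-approximation for \textsc{minimum-weight convex partition} with running time $n^{2^{O(1/\eps^3)}}$. The guarantee holds even if the hull edges are not counted.
\end{theorem}

A set of segments has \emph{density} $\lambda$ if every disk meets at most $\lambda$ segments longer than its diameter. Bounded density is a standard model of realistic input~\cite{BSVK}.

\begin{theorem}\label{thm:domain}
Given a polygon with holes (possibly single points) whose edges have density $\lambda$, we can cut it into convex pieces by diagonals of total length at most $1+\eps$ times the minimum, in time $n^{\lambda\cdot 2^{O(1/\eps^3)}}$.
\end{theorem}

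We use shifted bands and grids, as does the analysis of local search for $k$-means by Friggstad, Rezapour and Salavatipour~\cite{FRS}. They filter a solution to make it sparse, group its scales into randomly shifted bands, and cut each band by a random grid. Every part then has constant complexity, and the few objects that are cut can afford a crude repair. We partition in a similar way, but use the parts as subproblems of a dynamic program rather than as test swaps.

Dynamic programming over shifted grids with one class of sizes per level is due to Erlebach, Jansen and Seidel~\cite{EJS}. Treating badly cut objects separately also appears in~\cite{CFS}. Smoothing a triangulation scale by scale is an idea of~\cite{RS}, and adding edges from fine to coarse scales is used in~\cite{RW}. The role of reflex chains was identified in~\cite{LK}, and cutting ears off an edge-visible polygon is classical~\cite{TA}.

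\subsection{Proof Outline}
Each interior point needs a \emph{star} of edges that leaves no reflex angle there. The dynamic program chooses stars from long to short, independently in different grid squares. Stars near a square's boundary may conflict. We charge them a large constant times their scale and rebuild them by a sweep.

The difficulty is that a part may contain many edges and may be entered by edges of all larger scales. To compress them we use an auxiliary triangulation $T$, called the \emph{scaffold}. It has least rounded weight among the triangulations that can stand in for the optimum. An exchange argument shows that the long edges of $T$ end on a constant number of convex chains in each part.

Moving from the optimum to $T$ costs almost nothing at most points of these chains. At the other points the cost may double. When this loss is too large, we filter the optimal edges responsible, force a sparse subset of them into $T$, and start again. This can happen only $O(1/\eps)$ times. The scaffold and the filtering occur only in the analysis.

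\medskip\noindent{\bf Outline of the paper:} Section~\ref{sec:prelim} describes the algorithm. Section~\ref{sec:analysis} derives Theorem~\ref{thm:main} from a structure theorem, which is proved in Section~\ref{sec:structure}. Section~\ref{sec:domain} proves Theorem~\ref{thm:domain}.

\section{Notation and Preliminaries}\label{sec:prelim}
An \emph{edge} is a segment between two points of $P$. We write $|e|$ for its length and $w(E)$ for the total length of a set $E$. Two segments \emph{cross} if they meet in a single point interior to both. A triangulation is a maximal non-crossing set of edges; all triangulations of $P$ have the same size.

A set of edges \emph{surrounds} $v$ if its edges at $v$ positively span the plane, that is, leave no angle larger than $\pi$. In that case three of them suffice. A non-crossing set containing the hull edges is a convex partition if and only if it surrounds every interior point of $P$. A \emph{star} of $v$ is a set of at most four edges at $v$ that surrounds $v$. Let $E^*$ be the non-hull edges of an optimal solution and let $\OPT=w(E^*)$. We assume $P$ has an interior point and $\eps$ is below a suitable absolute constant.

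\paragraph{Bands and squares.}
Let $b=\lceil 1/\eps\rceil$ and $K=2^b$. Let $\Delta$ be the least power of two that is at least the diameter of $P$. For an \emph{offset} $a\in\{0,\dots,b-1\}$ and $j\in\mathbb Z$, put
\[ \mu_j=2^a\Delta K^{-j},\qquad s_j=6\mu_j. \]
Thus larger levels $j$ are finer. Let $L$ be the last level for which $s_L$ is at least the length of the shortest edge.

For a \emph{shift} $t$, the \emph{level-$j$ squares} are the half-open squares of the grid with side $Ks_j$ and a vertex at $(t,t)$. These grids are nested. A point is \emph{safe} at level $j$ if it is more than $2s_j$ away from the boundary of its level-$j$ square. For each $j_0\in\{0,\dots,L\}$ we try as shifts all multiples of $s_{j_1}$ in $[0,Ks_{j_0})$, where $j_1=j_0+1+\lceil\log_K n\rceil$.

\paragraph{Chains, ladders and menus.}
A \emph{chain} is a subpath of the boundary of $\conv(P\cap X)$, where $X$ is any union of two triangles. Single points and single edges are chains. There are $n^{O(1)}$ chains, and they can be listed, because half-planes cut out only $O(n^2)$ subsets of $P$.

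A \emph{ladder} is a simple polygon with no point of $P$ inside, bounded by two disjoint chains (its \emph{rails}) and two edges joining their ends. We require its angle to be reflex at each \emph{inner vertex}, meaning each vertex that is not an end of a rail. A \emph{rung} is a diagonal joining the two rails.

Given a ladder and at most $16$ prescribed rungs, consider a smallest non-crossing set of rungs that includes these and, with the rails, surrounds every inner vertex. Non-crossing rungs are linearly ordered and the requirements can be checked on consecutive pairs. So such a set, if it exists, is found by a shortest path computation. Give each inner vertex a star made of its two rail edges and one or two of these rungs. With ties broken by a fixed rule, these are the \emph{canonical stars}.

Let $\kappa=2^{O(1/\eps^3)}$ be the constant determined in Section~\ref{sec:structure}. A \emph{menu} assigns stars to some of the points. It consists of the canonical stars of at most $\kappa$ ladders and at most $\kappa$ further stars.

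\begin{definition}\label{def:state}
A \emph{state} of level $j\in\{0,\dots,L\}$ consists of a level-$j$ square $A$, a nonempty set $U\subseteq P\cap A$, and for each $u\in U$ a set $\cA(u)$ of \emph{allowed} edges at $u$ of length at most $s_j$. They must have the following form.
\begin{itemize}
\item $U$ consists of the interior points of $P$ that lie in $A$, in each of at most three given half-planes, and on none of at most $\kappa$ given chains.
\item For at most $\kappa$ points $u$, the set $\cA(u)$ is a given star. For the others it consists of the edges at $u$ of length at most $s_j$ that cross none of at most $\kappa$ further given chains.
\end{itemize}
\end{definition}

\begin{definition}\label{def:plan}
A \emph{plan} is a forest of states. It has one root for each level-$0$ square containing interior points, in which $U$ is the set of these points and all their edges are allowed. Each state of level $j$ picks a menu and \emph{serves} the points of $U$ that have a star in it. We require:
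\begin{enumerate}
\item The stars of the served points consist of allowed edges and do not cross each other.
\item The state has at most $\kappa$ children, of level $j+1$, whose point sets partition the unserved points of $U$.
\item An edge allowed for $u$ in a child is allowed for $u$ in the parent, and crosses no star served by the parent.
\item Allowed edges of two different children with the same square do not cross.
\end{enumerate}
The state pays the length of the union of the stars of its safe served points, plus $c_0s_j$ for each unsafe served point, where $c_0=8\cdot 6^4$. The \emph{cost} of a plan is the sum of all payments.
\end{definition}

The algorithm computes a cheapest plan over all offsets and shifts, and converts it to a convex partition by Lemma~\ref{lem:repair} below.

\section{Analysis of the Algorithm}\label{sec:analysis}
\subsection{Every Plan Can Be Repaired}
A plan serves each interior point exactly once. In this subsection the level of a point is that of the state serving it, and ``safe'' refers to that level.

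\begin{lemma}\label{lem:nocross}
If $u$ is a safe point of level $i$ and $v$ has level at least $i$, then their stars do not cross.
\end{lemma}
\begin{proof}
If they cross then $|uv|\le 2s_i$, so $u$ and $v$ share their squares at all levels up to $i$. Take the last state containing both. If it serves $u$, conditions 1 and 3 rule out a crossing. Otherwise $u$ and $v$ go to different children with the same square, and conditions 3 and 4 rule it out.
\end{proof}

\begin{lemma}\label{lem:repair}
From a plan we can compute in polynomial time a convex partition whose non-hull edges have total length at most the cost of the plan.
\end{lemma}
\begin{proof}
Let $M$ consist of the hull edges and the stars of the safe points. It is non-crossing by Lemma~\ref{lem:nocross}. Each edge $vv'$ in the star of an unsafe point $v$ is a \emph{request}, which we handle as follows.

If $vv'$ crosses no edge of $M$, add it. Otherwise let $f$ be the first edge it crosses, at a point $z$. For each endpoint $p$ of $f$, take the point $u\in P\setminus\{v\}$ in the triangle $vzp$ that minimizes the angle $zvu$, and add $vu$. This creates no crossing: an edge crossing $vu$ would enter the empty triangle bounded by $vz$, $f$ and the line $vu$, and it could leave only across $vz$ or $f$. In both cases $v'-v$ is now a nonnegative combination of edges of $M$ at $v$. So $M$ is a convex partition once all requests are handled.

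The order of the requests controls the lengths. We treat the levels $j=L,\dots,0$ in turn and show that edges added at level $j$ have length at most $6^4s_j\le s_{j-1}$. When level $j$ starts, any edge of $M$ longer than $s_j$ is a hull edge or belongs to a safe point of smaller level. No request of level $j$ crosses such an edge.

Split the requests of level $j$ into four rounds by the quadrant containing $v'-v$. Suppose that at the start of a round every edge that its requests cross has length at most $\ell$, where $\ell\ge s_j$. It suffices to show that the round adds only edges of length at most $6\ell$. By symmetry let $v'-v$ have nonnegative coordinates, and handle the requests by nondecreasing $x(v)+y(v)$. Call a triangle of the form
\[ \{(x,y): x\le x_0,\ y\le y_0,\ x+y\ge x_0+y_0-4\ell\} \]
a \emph{wedge}. A wedge has diameter less than $6\ell$, and every set of diameter at most $2\ell$ lies in one.

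We claim that each added edge lies in a wedge. This is clear if $vv'$ itself is added or if $f$ predates the round. Otherwise $f$ lies in a wedge and has an endpoint $v_0$ whose request came earlier in the round. Since $v\le z$ coordinatewise and $x(v)+y(v)\ge x(v_0)+y(v_0)$, the same wedge contains $v$. It then contains $\conv(\{v\}\cup f)$ and both new edges.

An unsafe point of level $j$ thus receives at most eight edges, of total length at most $c_0s_j$.
\end{proof}

\subsection{Cheap Plans and Proof of Theorem~\ref{thm:main}}
The following structure theorem is proved in Section~\ref{sec:structure}.

\begin{theorem}\label{thm:plan}
For one of the offsets and shifts tried, there is a plan of cost at most $(1+O(\eps))\cdot\OPT$.
\end{theorem}

Together with Lemma~\ref{lem:repair} it gives the approximation guarantee of Theorem~\ref{thm:main}, after dividing $\eps$ by an absolute constant.

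\subsection{Running Time Analysis}
There are $b$ offsets and at most $(L+1)K^3n$ shifts, and $L$ is polynomial in the input length. Each level has at most $n$ nonempty squares, hence $n^{O(\kappa)}$ states. For each state there are $n^{O(\kappa^2)}$ choices of a menu and children, and each choice is checked in polynomial time. Dynamic programming from level $L$ to level $0$ therefore finds a cheapest plan in time $n^{O(\kappa^2)}=n^{2^{O(1/\eps^3)}}$. To compare costs we round each length up to a rational within a factor $1+\eps$.

\section{Constructing a Cheap Plan: Proof of Theorem~\ref{thm:plan}}\label{sec:structure}
We first round the lengths and define the scaffold. We then bound its local complexity, choose stars inside it, and arrange these stars into a plan.

\subsection{Rounding the Lengths}
Let $u_1,\dots,u_b$ be the unit vectors at angles $\pi/b,2\pi/b,\dots,\pi$, and let $\|x\|=\max_i|u_i\cdot x|$. Then $\|x\|\le|x|\le(1+\eps)\|x\|$. The lines $u_i\cdot(x-o)\in\mu_j\mathbb Z$ cut the plane into \emph{level-$j$ slabs} in each direction. Together they cut it into \emph{level-$j$ cells}, which are convex polygons with at most $2b$ sides. Cells are unrelated to the squares of the algorithm. We choose $o$ generically, so that none of these lines contains a point of $P$ and no vertex of a cell lies on an edge.

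For points $p,q$ on none of the lines, let $N_j(pq)$ be the largest number of level-$j$ slabs of one direction that the segment $pq$ meets. Then
\[ \|p-q\|/\mu_j<N_j(pq)<\|p-q\|/\mu_j+2. \]
Also $N_j\le N_{j+1}$, and $N_{j+1}\le K$ implies $N_j\le2$. For a segment $e$ let $r$ be the largest index with $N_r(e)\le K$, and define
\[ m(e)=\mu_r,\qquad W(e)=\mu_r\max\{N_r(e),3\},\qquad B(e)=|e|+6m(e). \]
We call $W(e)$ the \emph{rounded length} and $B(e)$ the \emph{budget}. We have $m(e)\le2\|e\|$ and $\|e\|\le W(e)\le\|e\|+3m(e)$, so $W(e)\le B(e)\le13|e|$. Since $B(e)<3Km(e)$,
\begin{equation}\label{eq:budget}
B(e)\ge3\mu_j\ \Longrightarrow\ m(e)\ge\mu_j.
\end{equation}
As the offset varies, the largest $\mu_j\le2|e|$ takes $b$ distinct values. They are powers of two, so they sum to at most $4|e|$. We may therefore fix an offset with
\begin{equation}\label{eq:offset}
\sum_{e\in E^*}m(e)\le4\eps\cdot\OPT.
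\end{equation}

The \emph{level} of an edge $e$ is the largest $j$ with $N_j(e)\le5$; then $4\mu_{j+1}<|e|\le s_j$. An edge is \emph{$j$-long} if its level is less than $j$. A triangle is \emph{$j$-big} if it has a $j$-long side. An edge is \emph{$j$-tiny} if $N_{j+1}(e)\le K$, as is every edge inside a level-$j$ cell. A $j$-tiny edge has $W\le\mu_j$. Any other edge has $W\ge3\mu_j$ and level at most $j$.

\begin{lemma}\label{lem:threshold}
For $\tau>0$ let $i$ be the least integer with $3\mu_i\le\tau$, and let $\nu=\min\{K,\tau/\mu_i\}$. Then $W(e)\le\tau$ if and only if $N_i(e)\le\nu$.
\end{lemma}
\begin{proof}
Let $m(e)=\mu_r$. If $r<i$ then both conditions fail. If $r>i$ then $W(e)\le\mu_i$ and $N_i(e)\le2$, so both hold. If $r=i$ they coincide.
\end{proof}

Fix a level-$j$ cell $Q$ and a generic point $z$ inside it, and put $H(p)=\max\{3\mu_j,W(zp)\}$. Call a set of points \emph{aligned} if no level-$j$ slab containing $Q$ has points of the set beyond both of its boundary lines.

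\begin{lemma}\label{lem:height}
The function $H$ does not depend on $z$, and the following hold.
\begin{enumerate}
\item[(a)] For $\tau\ge3\mu_j$, the condition $H(p)\le\tau$ defines an open convex polygon. It contains the open convex polygon $Z\supseteq Q$ defined by $N_j(zp)\le2$.
\item[(b)] If $p,q$ are aligned then $W(pq)\le\max\{H(p),H(q)\}$.
\item[(c)] If an edge $e=pq$ meets $Q$ and is not $j$-tiny, then $H(p)\le W(e)$ and $H(p)+H(q)\le B(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\tau\ge3\mu_j$, Lemma~\ref{lem:threshold} turns $H(p)\le\tau$ into $N_i(zp)\le\nu$ with $i\le j$ and $\nu\ge3$. This is an intersection of strips that depends only on $Q$, which gives the first claim and (a). Aligned points satisfy $N_i(pq)\le\max\{N_i(zp),N_i(zq)\}$ for all $i\le j$, which gives (b). For (c) take $z$ on $e$. Then $W(zp)\le W(e)$ and $m(zp)\le m(e)$. As $\mu_j\le m(e)$, we get $H(p)\le W(e)$ and $H(p)\le|zp|+3m(e)$, and likewise for $q$.
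\end{proof}

\subsection{The Scaffold}
Let $T$ be a triangulation and $e=pq\in E^*$. Let $\rho_T(p,e)$ be the least $\tau$ such that $q-p$ is a nonnegative combination of edges of $T$ that leave $p$ and have rounded length at most $\tau$. Fix a set $\cO\subseteq E^*$ of \emph{obstacles}, to be chosen in Section~\ref{sec:filter}.

\begin{definition}
A triangulation $T$ is \emph{feasible} if it contains $\cO$ and
\[ \rho_T(p,e)+\rho_T(q,e)\le B(e)\qquad\text{for all } e=pq\in E^*\setminus T. \]
The \emph{scaffold} is a feasible triangulation of least total rounded length.
\end{definition}
Every triangulation containing $E^*$ is feasible, so a scaffold exists. From now on $T$ denotes the scaffold and $\rho=\rho_T$.

We modify triangulations by cutting ears. Draw a segment $\sigma$ horizontally. A \emph{fringe} over $\sigma$ is a sequence of \emph{spokes}, each joining a \emph{foot} on $\sigma$ to a \emph{tip} in $P$ above the line of $\sigma$, with the feet ordered from left to right. The first and last spokes may degenerate to points of $P$ on $\sigma$. Two consecutive spokes must bound a triangle or simple quadrilateral, called a \emph{panel}, that contains no point of $P$ except their tips. The panels must have disjoint interiors. For example, the upper parts of consecutive edges of $T$ crossing $\sigma$ form a fringe.

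A \emph{corner} is a maximal group of consecutive spokes with a common tip, and we name it by that tip. The first and last corners are \emph{extreme}. The \emph{angle} of any other corner is the total angle at its tip of the panels adjacent to its spokes.

\begin{lemma}\label{lem:ear}
\begin{enumerate}
\item[(a)] Let a corner $p$ with neighbours $p^-,p^+$ have angle less than $\pi$. Then the triangle $p^-pp^+$, its \emph{ear}, lies in the panels adjacent to the spokes of $p$. Deleting the ear and these spokes leaves a fringe.
\item[(b)] If a convex set contains $\sigma$ and the extreme corners but not all corners, then some corner outside it has angle less than $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ray from $p$ along any of its spokes meets $p^-p^+$. It does so on or above $\sigma$, hence on the spoke. So the spokes cut the ear into triangles, and each one between two spokes lies in their panel. The leftmost lies in the triangle $p^-xp$, where $x$ is the first foot of $p$. That triangle lies in the panel to the left, since only $p^-$ can be a reflex vertex of this panel. The right side is symmetric. What remains of these panels is a single panel.

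(b) Take a corner $p$ outside the set that is a vertex of the convex hull of $\sigma$ and all corners. A spoke $px$ splits its angle in two. If one part is at least $\pi$, then $p$ is a non-convex vertex of the quadrilateral between $px$ and the nearest spoke of $p^-$ or $p^+$. If both parts are less than $\pi$ and their sum is at least $\pi$, then $p$ lies in the triangle $p^-xp^+$. Both cases contradict the choice of $p$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $Q$ be a level-$j$ cell and $\sigma\subseteq Q$ a segment. Let $e_1,\dots,e_k$, $k\ge1$, be consecutive edges of $T$ crossing $\sigma$, none of which is $j$-tiny or an obstacle.
\begin{enumerate}
\item[(a)] Suppose $\sigma$ is a side of $Q$, the preceding and following crossing edges $e_0,e_{k+1}$ are $j$-tiny, and on each side of $\sigma$ the endpoints of $e_0,\dots,e_{k+1}$ are aligned. Then $H=3\mu_j$ at all these endpoints.
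\item[(b)] Suppose $\sigma$ is an edge and no other edge of $T$ crosses it. Then on some side of $\sigma$ the endpoints of $e_1,\dots,e_k$ are not aligned.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the conclusion fails. In each case we have two aligned fringes, one on each side of $\sigma$, which together cover the triangles adjacent to $e_1,\dots,e_k$. Their extreme corners are the endpoints of $e_0,e_{k+1}$ in (a) and of $\sigma$ in (b). So they lie in $Z$.

In each fringe, repeatedly cut the ear of a corner outside $Z$ with the largest value of $H$. Lemmas~\ref{lem:height}(a) and~\ref{lem:ear} allow this until all corners are in $Z$. Delete $e_1,\dots,e_k$, add the sides of the ears, add $\sigma$ in case (b), and complete the result to a triangulation $T'$.

By Lemma~\ref{lem:height}(b), the two sides at $p$ of the ear of $p$ have $W\le H(p)$. Its third side has $W\le H(p')$, where $p'$ is the next corner cut from that fringe, or $W\le3\mu_j$ if there is none. Every new triangle other than an ear has its vertices in $Z$. Its sides thus have $N_j\le3$ and $W\le3\mu_j$.

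\emph{$T'$ is feasible.} Each $e_i$ leaves each of its endpoints $p$ along a spoke. This spoke starts inside the ear of its corner if that corner was cut, and otherwise it avoids all ears. Either way, its direction is a nonnegative combination of edges of $T'$ at $p$ with $W\le H(p)\le W(e_i)$. Hence no value of $\rho$ increases. If $e_i=pq$ belongs to $E^*$, then $\rho_{T'}(p,e_i)+\rho_{T'}(q,e_i)\le H(p)+H(q)\le B(e_i)$. No obstacle was deleted.

\emph{$T'$ is lighter.} Put $\eta(p)=H(p)-3\mu_j$, and let $p^*$ be a cut corner maximizing $\eta$. The sums below range over cut corners. The $k$ edges replacing $e_1,\dots,e_k$ have total rounded length at most
\begin{equation}\label{eq:new}
3\mu_jk+\sum_{p\ne p^*}\eta(p).
\end{equation}
The edges $e_1,\dots,e_k$ form a tree on their corners, as each shares one corner with its predecessor and brings one new corner. Root the tree and assign every other corner its parent edge. By Lemma~\ref{lem:height}(c),
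\[ \sum_{i=1}^k W(e_i)\ge3\mu_jk+\sum_{p\ne\text{root}}\eta(p). \]
In case (a) take as root the corner shared by $e_0$ and $e_1$, which is not cut, and note that $\eta(p^*)>0$. In case (b) take $p^*$, or any corner if none was cut. Here the bound~\eqref{eq:new} is strict, since $W(\sigma)\le\mu_j$. In both cases $T'$ contradicts the minimality of $T$.
\end{proof}

\subsection{Properties of the Scaffold}
Fix a level-$j$ cell $Q$ and a side $\sigma$, drawn horizontally. We divide the sequence of edges of $T$ crossing $\sigma$ into \emph{runs of $Q$}.

\medskip\noindent{\bf Step 1: Aligning.}
Consider a slab containing $Q$. If it is horizontal, the upper endpoints lie beyond at most one of its boundary lines. Otherwise, the edges whose upper part leaves the slab on the left all precede those whose upper part leaves on the right, since the edges do not cross. The same holds for lower parts. So $2b$ breaks give intervals in which the endpoints on each side of $\sigma$ are aligned. We also break before and after each obstacle that is not $j$-tiny, making it a run by itself.

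\medskip\noindent{\bf Step 2: Splitting.}
In each remaining interval, the stretch from the first $j$-tiny edge to the last is a \emph{near} run. By Lemma~\ref{lem:exchange}(a) its endpoints satisfy $N_j(zp)\le3$, so no triangle between two of its edges is $j$-big. At most two stretches remain. In each, the part from the first to the last edge with an endpoint in $Q$ is a \emph{landing} run. The parts before and after it are \emph{passing} runs, whose edges have no endpoint in $Q$.

\begin{lemma}\label{lem:wall}
Every edge of a landing run has an endpoint in $Q$. In the fringe formed by these endpoints, every non-extreme corner has angle larger than $\pi$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:ear} lets us cut ears from the fringe on the side of $Q$ until the third side $\sigma'$ of an ear has both ends in $Q$. The edge $\sigma'$ runs through the panels, so it crosses at least one edge of the run and no other edge of $T$. Consecutive edges crossing $\sigma'$ share an endpoint. Hence $\sigma'$ and $\sigma$ divide the endpoints of these edges into the same two sets, both aligned. This contradicts Lemma~\ref{lem:exchange}(b).
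\end{proof}

\noindent{\bf Step 3: Limiting the turn.}
The path through the corners of this fringe is the \emph{wall} of the run. The \emph{turn} at an inner vertex of the wall is its angle minus $\pi$. Summing the angles of the panels shows that the total turn is less than $2\pi$. If the accumulated turn reaches $\pi$, split the run after an edge at the first vertex where it does. Now every wall has total turn less than $\pi$, and every interval of Step 1 has at most nine runs.

Each wall is a chain. Indeed, it is a convex path, and its convex hull $C$ lies on the side away from the panels. Adding the oriented boundaries of $C$ and the panels gives a closed polygon with at most four sides and no negative winding number. So $C$ and the panels form a triangle or quadrilateral $X$. The panels contain no points of $P$ except wall vertices, so $\conv(P\cap X)=C$.

\medskip
A triangle of $T$ is \emph{special} for $Q$ if its interior meets three sides of $Q$, or if one of its sides is first or last in a run of $Q$. There are $O(b^3)$ triangles of the first kind: if two of them met the same three sides, a line separating them would cross all three.

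\begin{lemma}\label{lem:two}
Let $pqr$ be a $j$-big triangle of $T$, with $p$ and $q$ in different level-$j$ cells $Q$ and $Q'$. Suppose it is not special for any level-$j$ cell met by $pq$. Then $r\in Q\cup Q'$, and its two sides joining $Q$ to $Q'$ are consecutive in a landing run of $Q$ and in one of $Q'$.
\end{lemma}
\begin{proof}
Let $pq$ cross the cell sides $\sigma_1,\dots,\sigma_k$ in this order. Each $\sigma_i$ crosses a second side $f_i\in\{pr,qr\}$ of the triangle. For both cells adjacent to $\sigma_i$, the edges $f_i$ and $pq$ lie in the same run, and this run is not near. The runs of $Q$ and $Q'$ are therefore landing. So $f_1$ has an endpoint in $Q$ and $f_k$ has one in $Q'$.

If $r\notin Q\cup Q'$, then $f_1=pr$ and $f_k=qr$. Choose $i$ with $f_i=pr$ and $f_{i+1}=qr$. In the cell between $\sigma_i$ and $\sigma_{i+1}$ the run of $pq$ at $\sigma_i$ is passing, so $pr$ passes through that cell. It does not cross $\sigma_{i+1}$, which already crosses two sides of the triangle. So the triangle meets three sides of the cell and is special, a contradiction.
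\end{proof}

Consider the triangles of $T$ that are $(j+1)$-big, not $j$-big, and not special for any level-$(j+1)$ cell. By Lemma~\ref{lem:two}, each has its vertices in two level-$(j+1)$ cells. Glue these triangles along the sides that join their two cells. Each resulting group lies in one landing run of each cell, so it is a ladder whose rails are subpaths of walls. We call these the \emph{level-$j$ ladders of $T$}. All possible rungs of such a ladder have level $j$, and by Lemma~\ref{lem:threshold} they have the same rounded length.

Many obstacles may pass through one cell, so we count separately between them.

\begin{definition}
A \emph{level-$h$ disk} is a closed disk of radius $r_h=4Ks_h$. The obstacles with no endpoint in the disk are its \emph{chords}; they cut it into convex \emph{rooms}. The \emph{core} of a room is its part within distance $r_h/2$ of the centre. The set $\cO$ is \emph{$(\Gamma,\gamma)$-sparse} if, for every $h\in\mathbb Z$, each room of each level-$h$ disk contains endpoints of at most $\Gamma$ obstacles of level at most $h+\gamma$.
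\end{definition}

Assume $\cO$ is $(\Gamma,\gamma)$-sparse with $\gamma\ge5$. We use \emph{few} to mean at most $(\Gamma+1)K^{O(\gamma)}$. Let $Y$ be a room of a level-$h$ disk $D$, and let $h\le j\le h+\gamma$. The disk contains $K^{O(\gamma)}$ level-$j$ cells. For a side $\sigma$ of such a cell, at most $\Gamma+2$ obstacles that are not $j$-tiny cross $\sigma$ within the closure of $Y$. No triangle of $T$ crosses a chord. Therefore:
\begin{equation}\label{eq:few}
\text{the level-$j$ cells inside $D$ have few runs and few special triangles that meet $Y$.}
\end{equation}

\begin{lemma}\label{lem:ladders}
Let $h\le j<h+\gamma$. Few level-$j$ ladders of $T$ meet the core of $Y$. Among the points of the core that have a level-$j$ edge in $T$, all but few are inner vertices of these ladders with turn at most $\pi/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}, a triangle with a side of level $j$ either belongs to a level-$j$ ladder or is special for a level-$(j+1)$ cell within distance $s_j$ of that side. An end edge of a ladder is not first or last in its runs, so there is a triangle beyond it. By maximality of the ladder, this triangle is special. Hence~\eqref{eq:few} bounds the number of ladders. The exceptional points are the vertices of special triangles, the ends of rails, and at most one vertex per rail with turn above $\pi/2$.
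\end{proof}

Now take $j=h$. \emph{Mark} the vertices of the few special triangles in~\eqref{eq:few}. Let $V$ be the set of points of $P\cap Y$ whose level-$j$ cell meets the core. A point of $V$ is \emph{plain} if it is an unmarked vertex of a $j$-big triangle. Let $\Sigma_j$ be the set of sides of $j$-big triangles of $T$ that are not $j$-long.

\begin{lemma}\label{lem:plain}
Each plain point is an inner vertex of a level-$j$ wall, and all edges of $T$ inside its reflex angle on that wall are $j$-long. The plain points are the vertices of few chains. The edges of $\Sigma_j$ with an endpoint in $V$ form few chains.
\end{lemma}
\begin{proof}
Let $v$ be a plain point in a cell $Q$, and consider any $j$-big triangle at $v$. Some side of it at $v$ leaves $Q$. Every such side is $j$-long: otherwise the cells it meets lie in $D$, and by Lemma~\ref{lem:two} the triangle would not be $j$-big. As $v$ is unmarked, such a side lies in a landing run of $Q$ whose first and last edges avoid $v$. So $v$ is an inner vertex of the wall. The triangle across a $j$-long side is again $j$-big. Repeating the argument shows that all edges inside the reflex angle are $j$-long.

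It follows that the edges of $\Sigma_j$ at $v$ are its two wall edges. It also follows that each neighbour of $v$ on the wall is marked or has the same properties on the same wall. There are few walls, and the marked points cut them into few subpaths. The plain points are the inner vertices of some of these subpaths. The remaining edges of $\Sigma_j$ at $V$ are of two kinds. Those joining two cells are sides of special triangles by Lemma~\ref{lem:two}. Those inside a cell join marked points, and there are few of them by planarity.
\end{proof}

\subsection{Choosing the Stars}
For each interior point $v$, fix three \emph{reference edges} of $E^*$ that surround it. Form a set $R(v)\subseteq T$ as follows. For each reference edge $e$, include $e$ if $e\in T$. Otherwise include two edges at $v$ of rounded length at most $\rho(v,e)$ whose cone contains the direction of $e$. Then $R(v)$ surrounds $v$.

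Call $v$ \emph{walled} if it is an inner vertex of a wall of some level. Its reflex angle on a level-$j$ wall is bounded by $j$-tiny edges and has no $j$-tiny edge inside. Any two reflex angles at $v$ overlap, so these angles are nested. Take the smallest, of size $\theta$. The star of $v$ consists of the two edges bounding it and a smallest subset of $R(v)$ that splits it into parts less than $\pi$. A single edge does this if it lies in the middle sector of size $2\pi-\theta$. If $R(v)$ has no such edge, the two edges flanking this sector do it. If $v$ is not walled, its star is any three edges of $R(v)$ that surround it.

A walled point that uses a single edge of $R(v)$ in this way is \emph{cheap}. All other interior points are \emph{costly}.

At an inner vertex of a level-$j$ ladder of $T$, the smallest angle is that of the ladder, because the rungs have equal rounded lengths. Two rungs at this vertex are longer than $4\mu_{j+1}$ and end in one level-$(j+1)$ cell, so they form an angle less than $\pi/2$. Hence the vertex is cheap if its turn is at most $\pi/2$.

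Let $\lev(v)$ be the least level of an edge in the star of $v$. It is attained by an edge of $R(v)$. The rounded length of that edge exceeds $4\mu_{\lev(v)+1}$ and is at most the budget of a reference edge. By~\eqref{eq:budget} and~\eqref{eq:offset},
\begin{equation}\label{eq:levels}
\sum_v\mu_{\lev(v)+1}\le2\sum_{e\in E^*}m(e)\le8\eps\cdot\OPT.
\end{equation}
The wall edges in the stars are bounded in the same way. On a level-$j$ wall they have $W\le\mu_j$, while the star has an edge of $R(v)$ with $W\ge3\mu_j$. So their total rounded length is $O(\eps)\cdot\OPT$.

Let $F$ be the union of all stars. Apart from wall edges and edges of $E^*\cap T$, a cheap point $v$ contributes at most $\sum_e\rho(v,e)$ to $W(F)$, summed over its reference edges outside $T$. A costly point contributes at most twice this sum. Let $S$ be the set of edges $e\in E^*\setminus T$ that are reference edges of a costly point $v$ with $\rho(v,e)>\eps|e|$. Since $T$ is feasible,
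\begin{equation}\label{eq:cost}
W(F)\le\sum_{e\in E^*}B(e)+\sum_{e\in S}B(e)+O(\eps)\cdot\OPT\le(1+O(\eps))\cdot\OPT+13\,w(S).
\end{equation}

\subsection{Filtering the Obstacles}\label{sec:filter}
\begin{lemma}\label{lem:filter}
There is a set $S'\subseteq S$ with $w(S')\ge w(S)/2$ such that $\cO\cup S'$ is $((\Gamma+1)K^{O(\gamma)},\gamma-4)$-sparse.
\end{lemma}
\begin{proof}
All rooms in this proof are defined by $\cO$. Say that $e\in S$, of level $i$, is \emph{close} to a point $x\in P$ if $x$ and an endpoint of $e$ share a room of a disk of some level $h'\ge i-\gamma+4$.

We first show that for fixed $x$ and $i$ there are few such edges. Let $D$ be the disk of level $h=i-\gamma+3$ centred at $x$. It contains the level-$h'$ disk, and $e$ crosses no obstacle. So $e$ lies in the core of the room of $D$ that contains $x$. Let $v$ be the costly endpoint that puts $e$ in $S$. It has an edge $f\in T$ with $W(f)=\rho(v,e)$, so $\eps|e|/7\le|f|\le15|e|$. The level $j$ of $f$ thus differs from $i$ by at most $2$, and $h\le j<h+\gamma$. By Lemma~\ref{lem:ladders} there are few such costly points, and each has three reference edges. Let $\beta$ be the resulting bound.

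Scan $S$ by nonincreasing length. Keep an edge unless, with it, some room of some level-$h'$ disk would contain endpoints of more than $6\beta$ kept edges of level at most $h'+\gamma-4$. Let $S'$ be the set of kept edges. New obstacles only subdivide rooms, so $\cO\cup S'$ is $(\Gamma+6\beta,\gamma-4)$-sparse.

A rejected edge $e$ is close to endpoints of $6\beta$ kept edges that are at least as long. Charge $|e|/(6\beta)$ to each. An endpoint of a kept edge $f$ is charged by at most $\beta$ edges of each level $i$. These have length at most $\min\{|f|,s_i\}$, and they exist only if $4\mu_{i+1}<|f|$. Their lengths sum to at most $3\beta|f|$ over all levels. So $f$ is charged at most $|f|$ in total, and $w(S\setminus S')\le w(S')$.
\end{proof}

Start with $\cO=\emptyset$, $\Gamma=0$ and $\gamma=8b+5$. While $w(S)>\eps\cdot\OPT$, add $S'$ to $\cO$ and choose a new scaffold and new stars. The set $S$ is disjoint from $\cO$, so each round adds more than $\eps\cdot\OPT/2$ to $w(\cO)\le\OPT$. There are thus fewer than $2b$ rounds, and $\gamma\ge5$ throughout. At the end ``few'' means $K^{O(b^2)}=2^{O(1/\eps^3)}$. We take $\kappa$ of this order, larger than all the counts below. By~\eqref{eq:cost}, $W(F)\le(1+O(\eps))\cdot\OPT$.

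\subsection{Building the Plan}
First we make the stars canonical. In each ladder of $T$, prescribe the at most $16$ rungs that belong to stars of the ends of its rails, and give its inner vertices their canonical stars. The number of rungs in $F$ does not increase, so neither does $W(F)$. The stars remain mutually non-crossing and all levels $\lev(v)$ are unchanged. We leave $T$ as it is. A star edge outside $T$ is now a rung of a ladder of $T$ whose level equals that of the point owning the star.

Fix any shift. For a level-$j$ square $A$ and a room $Y$ of the concentric level-$j$ disk, let $U$ be the set of interior points $u\in A\cap Y$ with $\lev(u)\ge j$. We ignore the pair if $U$ is empty. If $u\in U$ is a vertex of a $j$-big triangle of $T$, let $\cA(u)$ be its star. Otherwise let $\cA(u)$ be the set of edges at $u$ of length at most $s_j$ that cross no side of a $j$-big triangle and no star of a point of level less than $j$.

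In both cases $\cA(u)$ contains the star of $u$, and its edges cross no side of a $j$-big triangle. Chords that come within $s_j$ of $A$ are $j$-long, so allowed edges stay in $Y$.

\begin{lemma}
The triple $(A,U,\cA)$ is a state.
\end{lemma}
\begin{proof}
A chord that bounds $Y$ and meets $A$ cuts off at least a third of the circle, and these arcs are disjoint. So three half-planes describe $A\cap Y$. A point of level less than $j$ is a vertex of a $j$-big triangle, so in $V$ it is plain or marked. Every plain point has level less than $j$, because its original star has an edge inside its reflex angle. By Lemma~\ref{lem:plain}, $U$ has the required form, and the few points of $U$ on $j$-big triangles are marked.

Let $u$ be any other point of $U$. An edge from $u$ can enter a $j$-big triangle only by first crossing $\Sigma_j$. If it does not, it also misses every $j$-long star edge. Hence an edge at $u$ of length at most $s_j$ is allowed if and only if it crosses neither of the following:
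\begin{itemize}
\item the edges of $\Sigma_j$ with an endpoint in $V$;
\item the edges that are not $j$-long in stars of points of $V$ of level less than $j$.
\end{itemize}
The first set forms few chains by Lemma~\ref{lem:plain}. The original star of a plain point lies in the closure of its level-$j$ reflex angle, so it contributes only wall edges, which are in the first set. Marked points contribute few edges.
\end{proof}

This state serves the points of $U$ of level $j$. By Lemma~\ref{lem:ladders} their stars come from a menu; note that all inner vertices of a level-$j$ ladder have level $j$. Its children are the states of the level-$(j+1)$ squares $A'\subseteq A$ and of their rooms that meet $A'\cap Y$. The disks are nested, so these rooms lie in $Y$. A chord separating two of them meets $A'\cap Y$, so it has level at most $j$ and has an endpoint in $Y$. Hence there are at most $K^2(\Gamma+1)$ children.

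Conditions 1 and 2 of Definition~\ref{def:plan} now hold. Condition 3 holds because the stars do not cross and the restrictions defining $\cA(u)$ only grow with $j$. Condition 4 holds because allowed edges stay in their rooms. At level $0$ there are no chords or big triangles, so the roots are as required. We have a plan.

It remains to bound its cost. An edge of $F$ belongs to at most two stars. If both owners are safe and have the same level, one state serves both and pays for the edge once. If the owners $u,v$ have $\lev(u)<\lev(v)$, the edge has length at most $s_{\lev(u)+1}$. By~\eqref{eq:levels}, the payments for safe points total at most
\[ w(F)+4\sum_u s_{\lev(u)+1}\le(1+\eps)W(F)+O(\eps)\cdot\OPT\le(1+O(\eps))\cdot\OPT. \]

Let $j_0=\min_v\lev(v)$ and choose the shift uniformly among those tried for $j_0$. The stars do not depend on the shift. A point of level at most $j_1$ is unsafe with probability at most $10/K$. The points of larger level pay at most $c_0ns_{j_1}\le c_0s_{j_0+1}$ together. By~\eqref{eq:levels} again, the expected payment for unsafe points is at most
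\[ \frac{10c_0}{K}\sum_v s_{\lev(v)}+c_0s_{j_0+1}\le66c_0\sum_v\mu_{\lev(v)+1}=O(\eps)\cdot\OPT. \]
Some shift is at least as good as the average. This proves Theorem~\ref{thm:plan}. \qed

\section{Extending to Polygons with Holes}\label{sec:domain}
We now prove Theorem~\ref{thm:domain}. Let $\Omega$ be the closed domain, $P$ its vertices including the point holes, and $G$ its edges. Let $E^*$ be an optimal set of diagonals and $\OPT=w(E^*)$. The role of the interior points is taken by the \emph{demand points}, namely the point holes and the vertices with a reflex angle in $\Omega$. Non-crossing diagonals cut $\Omega$ into convex pieces if and only if, together with $G$, they surround every demand point.

Accordingly, a star is now a set of at most four diagonals that surrounds its point together with $G$. We drop the edges of $G$ from canonical stars, and only diagonals of $\Omega$ are allowed in a state.

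\paragraph{The repair.}
In Lemma~\ref{lem:repair} we put $G$ into $M$ in place of the hull edges. No request crosses $G$, so the length bounds are unchanged. The empty triangle between a request $vv'$ and a new edge $vu$ meets no edge of $M$ in its interior, so $vu$ lies in $\Omega$.

\paragraph{The scaffold.}
It is still a triangulation of $P$, but $\rho_T$ counts only edges in $\Omega$, and we start with $\cO=G$. Covering a level-$h$ disk by $K^{O(\gamma)}$ disks of diameter $\mu_{h+\gamma+1}$ shows that $G$ is $(\lambda K^{O(\gamma)},\gamma)$-sparse. The exchange in Lemma~\ref{lem:exchange} removes no obstacle, so it takes place entirely inside or entirely outside $\Omega$. It therefore still preserves feasibility, and Lemmas~\ref{lem:exchange}--\ref{lem:plain} hold as stated.

\paragraph{The stars.}
Each demand point has at most three reference edges in $E^*$ that surround it together with $G$. The reflex angle of a wall has no obstacle inside. So an inner vertex of a wall is a demand point exactly when this angle lies in $\Omega$. We choose stars for demand points as before, using $R(v)$ and the edges of $G$ at $v$, and then drop the edges of $G$. Ladders outside $\Omega$ are ignored.

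The level of a star is still attained by an edge of $R(v)$. Hence~\eqref{eq:levels} and~\eqref{eq:cost} charge only edges of $E^*$. Lemma~\ref{lem:filter} is unchanged, and the number of rounds is bounded using $w(\cO\setminus G)\le\OPT$. A plain point is either not a demand point or has level less than $j$, so the plan is built as before. All counts are linear in $\Gamma+1$, which gives $\kappa=\lambda\cdot2^{O(1/\eps^3)}$.

\paragraph{The running time.}
Each child in our plan is described by $O(\kappa)$ points, so enumerating the children independently would take time $n^{O(\kappa^2)}$. We can do better. The children with a given square lie in disjoint rooms inside the parent's room $Y$. Their descriptions have total size proportional to their number plus the number of runs and special triangles of level-$(j+1)$ cells that meet $Y$. By~\eqref{eq:few} this total is few. After enlarging $\kappa$ by a factor $2^{O(1/\eps^2)}$, it suffices to enumerate lists of children described by $O(\kappa)$ points altogether. The running time is then $n^{\lambda\cdot2^{O(1/\eps^3)}}$. \qed

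\section{Conclusion}
We have given a PTAS for minimum-weight convex partition of points in general position, and of polygons with holes of bounded density. We made no attempt to optimize the dependence on $\eps$, and we do not know whether running time $f(\eps)\cdot n^{O(1)}$ is possible.

Two cases remain outside our analysis. One is a polygon in which arbitrarily many long edges end close together. The other is a point set with collinear triples, where a vertex on a straight part of a wall may need no further edge. Whether the exact problem is NP-hard for point sets also remains open, as far as we know.

\end{document}
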